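# Certified variational optimization of continuous matrix product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational calculations with continuous matrix product states (cMPS) bound the ground-state energy from above, but they do not bound their own error, and their convergence is not guaranteed. We remove both limitations for the repulsive Bose gas in a box with an external potential. We first derive the matrix form of the contact condition, which makes the energy variance of a cMPS finite and computable at a cost cubic in the bond dimension. We then prove that a weak particle source opens an explicit spectral gap. Together these results give a deterministic algorithm that returns a cMPS and a rigorous lower bound within any prescribed ε of its energy. The cost is polynomial in the length and in 1/ε, and cubic in the Schmidt rank of the ground states met while the box is filled. No gap or integrability is assumed.

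---

The density matrix renormalization group [1] and its formulation in terms of matrix product states (MPS) are the standard tools for quantum chains. Continuous matrix product states [2,3] carry these ideas over to quantum gases. Tuybens, De Nardis, Haegeman and Verstraete [4] made them practical for inhomogeneous systems, by showing that the energy and gradient of a piecewise linear cMPS can be evaluated at a cost cubic in the bond dimension. Later work has treated long-range interactions and mixtures [5], and has introduced continuum MPS built from segments, finite elements, wavelets and interparticle distances [6–9].

These methods come with neither a lower bound on the energy nor a guarantee of convergence, and Ref. [7] describes the robust optimization of inhomogeneous cMPS as an ongoing challenge. On a lattice, lower bounds are available from semidefinite relaxations [10], and convergent algorithms exist for gapped chains [11]. A Bose gas, however, is in general gapless.

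We consider the Lieb-Liniger Hamiltonian [12] with Dirichlet walls,

$$
H=\int_0^L\!dx\,\Big[\partial\psi^\dagger\partial\psi+(V-\mu)\psi^\dagger\psi+g\,\psi^{\dagger2}\psi^2\Big],
$$

with $0<g<\infty$ and $L\ge1$, and denote its ground-state energy in Fock space by $E$. The potential is continuous and piecewise polynomial, with bounded degree and polynomially many pieces. Put $w=\max|V-\mu|$. Throughout, constants $C$ and the coefficients of polynomials "poly" depend only on $g$, $w$, $\max|V'|$ and the degree. We also use the auxiliary family

$$
H_s=H+s\hat N-\eta\int_0^L\!dx\,(\psi+\psi^\dagger),\qquad 0\le s\le w+1, \tag{1}
$$

where $\eta>0$ is a small source fixed in Eq. (10). Its two lowest eigenvalues are $E_s$ and $E_s'$, and its ground state is $\Omega_s$. Lowering $s$ from $w+1$ to $0$ fills the box with particles.

In this Letter, we prove the following result.

**Theorem.** *There is an absolute constant $p$ with the following property. Let $0<\varepsilon\le1$ and $\delta=(\varepsilon/CL)^p$. Let $D_*$ be the smallest integer such that, for every $s$ and every cut of the box, $\Omega_s$ is within distance $\delta$ of a vector of Schmidt rank at most $D_*$. A deterministic algorithm, which is not given $D_*$, returns a normalized cMPS $\Psi$ and a number $\underline E$ with*

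$$
\underline E\;\le\;E\;\le\;\langle\Psi|H|\Psi\rangle\;\le\;\underline E+\varepsilon .
$$

*The bond dimension of $\Psi$ is at most $\mathrm{poly}(L/\varepsilon)\,D_*$, and the number of arithmetic operations is at most $\mathrm{poly}(L/\varepsilon)\,D_*^3$.*

As usual, a singular value decomposition is counted at cubic cost. The cubic scaling of Ref. [4], which concerns one evaluation of the energy, thus holds for the entire optimization together with a certificate of its accuracy.

Several ingredients have precedents. The lower bound combines Temple's inequality [13] with continuation, as in Plum's homotopy method [14]. Variance tests along an adiabatic path, conditional on a gap, appear in Ref. [15], and Temple's inequality was applied to a driven Bose-Hubbard model in Ref. [16]. The idea of opening a gap with a weak field and following it adiabatically is due to Refs. [17], which treat Lee-Yang qubit Hamiltonians and obtain quantum algorithms. We prove a continuum gap bound by a different route, using duplicated variables [18]. Following a gapped path with MPS goes back to Ref. [19].

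In more detail, we take $Q(x)$ and $R(x)$ to be polynomial on each element of a mesh, and allow a matrix $U_k$ to be inserted at each node $x_k$. The $N$-particle wave function on $x_1<\dots<x_N$ is

$$
u_N=\langle v_L|\,\mathcal U(0,x_1)R(x_1)\,\mathcal U(x_1,x_2)\cdots R(x_N)\,\mathcal U(x_N,L)\,|v_R\rangle ,
$$

where $\mathcal U$ is the path-ordered exponential of $Q$ with the $U_k$ inserted. This includes the ansatz of Ref. [4]. Differentiating with respect to a particle position replaces the corresponding $R$ by $\mathcal DR=R'+[Q,R]$.

To decide when such a state has finite variance, we need the domain of $K$, the sum of the kinetic and interaction energies. For a configuration $X$, let $n_X(x)$ count the particles to the left of $x$, and define

$$
J(X)=\exp\Big[-\frac g2\int_0^L n_X(x)^2\,dx\Big],\qquad b=\nabla\log J .
$$

In the ordered sector $b_j=g(j-\tfrac12)$, so that $\nabla\!\cdot b=2g\sum_{i<j}\delta(x_i-x_j)$ on the cube $[0,L]^N$. One integration by parts turns the quadratic form of $K$ on $u=JF$ into $\int J^2(|\nabla F|^2-|b|^2|F|^2)$. Hence

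$$
K(JF)=-J\big(\nabla^2F+2b\cdot\nabla F+|b|^2F\big). \tag{2}
$$

Since $b$ is bounded, $JF$ is in the domain exactly when $F$ is in the Sobolev space $H^2\cap H^1_0$. (Regularity at the walls follows by odd reflection.)

For a cMPS, $F$ is piecewise smooth. It therefore belongs to this space when it is continuously differentiable across the nodes and the contact planes, and vanishes at the walls. At contact this means $(\partial_{j+1}-\partial_j)u=gu$. All these requirements hold if

$$
\begin{gathered}
[R,\mathcal DR]=gR^2,\qquad R(0)=R(L)=0,\\
R(x_k^-)U_k=U_kR(x_k^+),\qquad \mathcal DR(x_k^-)U_k=U_k\,\mathcal DR(x_k^+).
\end{gathered}\tag{3}
$$

The first equation is a higher-order regularity condition in the sense of Ref. [3]. Bethe states provide examples of cMPS with the correct cusp [20].

This condition cannot be dropped. Put $Z=[R,\mathcal DR]-gR^2$, and let $\rho(x)$ and $\sigma(x)$ be the left and right density matrices. The squared violation of the contact condition, summed over all sectors, is $\int dx\,\mathrm{tr}(Z^\dagger\rho Z\sigma)$. If $\rho$ and $\sigma$ have full rank at some interior point of an element, finite variance forces the polynomial $Z$ to vanish on that element. Then

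$$
g\,\mathrm{tr}R^{k+2}=\mathrm{tr}\big(R^k[R,\mathcal DR]\big)=0\qquad\text{for all }k\ge0,
$$

so $R$ is nilpotent. *A full-rank cMPS in which $R$ has a nonzero eigenvalue therefore has infinite variance.* This is the generic situation in Ref. [4], and it is why Temple's inequality cannot be applied to those states.

When Eq. (3) holds, every term of $H_s$ acts by a single substitution. The kinetic and potential terms replace one $R$ by $-\mathcal D^2R+(V-\mu+s)R$. The operator $\int\psi^\dagger$ replaces one $R$ by the identity, and $\int\psi$ inserts an extra $R$. Consequently $(H_s-\lambda)\Psi$ is a cMPS of twice the bond dimension $D$, with

$$
\tilde Q=\begin{pmatrix}Q&-\eta R-\lambda/L\\0&Q\end{pmatrix},\qquad
\tilde R=\begin{pmatrix}R&-\mathcal D^2R+(V-\mu+s)R-\eta\\0&R\end{pmatrix}, \tag{4}
$$

node matrices $U_k\oplus U_k$, and boundary vectors $(v_L,0)$ and $(0,v_R)$. Its norm and its overlap with $\Psi$ follow from the Lindblad equations and the Taylor recursion of Ref. [4]. These equations are linear with polynomial coefficients, so polynomially many Taylor terms give an exponentially small, explicitly bounded remainder. The mean and the variance of the energy thus cost $O(D^3)$ per element and Taylor term.

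We next need some a priori bounds. In the ordered sector, the form of $K$ is $\int|\nabla u|^2+g\sum_j\int_{x_j=x_{j+1}}|u|^2$. Vary $y_j=x_{j+1}-x_j$ with $x_j+x_{j+1}$ and the other coordinates fixed. Then $\sum_j|\partial_{y_j}u|^2\le|\nabla u|^2$, and the Cauchy-Schwarz inequality gives

$$
|u(y_j)|^2\le(g^{-1}+y_j)\Big(g|u(0)|^2+\int|\partial_{y_j}u|^2dy_j\Big).
$$

Integrate over $y_j\le r$ and sum over $j$. At least $N-1-L/r$ of the distances $y_j$ are at most $r$, so for every $r>0$,

$$
K\ge\frac{\hat N-1-L/r}{r/g+r^2/2}. \tag{5}
$$

Since $r$ is arbitrary, $H_s$ has discrete spectrum.

Now put $\theta=w+2$ and choose $r$ such that the denominator in Eq. (5) equals $1/\theta$. For $\eta\le1$ we have $\eta\int(\psi+\psi^\dagger)\le\hat N+\eta^2L$, and hence $H_s\ge K-(w+1)\hat N-L$. Every normalized state with $\langle H_s\rangle\le1$ therefore obeys

$$
\begin{gathered}
\langle\hat N\rangle\le\bar N:=\theta(1+L/r)+L+1,\qquad \langle K\rangle\le\theta\bar N,\\
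|\langle\psi(x)\rangle|\le M:=\theta^{1/4}\bar N^{1/2}.
\end{gathered}\tag{6}
$$

The last bound uses $\langle\psi^\dagger\psi(x)\rangle\le(\langle\hat N\rangle\langle K\rangle)^{1/2}$, which is the one-dimensional Sobolev inequality with Dirichlet walls.

Equation (6) applies to $\Omega_s$, because the vacuum shows that $E_s\le0$. The states $\Omega_s$ thus lie in a compact set. They can be approximated uniformly using finitely many particles and orbitals, so $D_*$ is always finite.

The key spectral input is the bound

$$
E_s'-E_s\;\ge\;\frac{\eta}{\max_x\phi(x)}\;\ge\;\Delta:=\frac\eta M,\qquad \phi(x)=\langle\Omega_s|\psi(x)|\Omega_s\rangle . \tag{7}
$$

To prove it we use the Perron-Frobenius theorem for quadratic forms [21]. If a real closed form does not increase when a wave function is replaced by its modulus, and if it is irreducible, then its ground state is unique and positive almost everywhere. Irreducibility means that configuration space has no nontrivial splitting that preserves the form domain and decouples the form.

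In each particle-number sector the form domain is $H^1_0$ on a connected set. Irreducibility therefore only requires that the sectors be coupled to each other. For $H_s$ the source does this, so $\Omega=\Omega_s$ is unique and positive, and $\phi$ is real.

Take two copies of $H_s$, with fields $\psi_1$ and $\psi_2$, and introduce the canonical fields

$$
a=(\psi_1+\psi_2)/\sqrt2,\qquad f=i(\psi_1-\psi_2)/\sqrt2 .
$$

The kinetic and potential terms keep their form, and the source becomes $-\sqrt2\eta\int(a+a^\dagger)$. The interaction energy of a vector $\Xi$ becomes

$$
\int dx\,\Big[\frac g2\big\|(a^2-f^2)\Xi\big\|^2+2g\,\|af\,\Xi\|^2\Big].
$$

In the position representation of the $a$ and $f$ particles, none of these terms increases under $\Xi\to|\Xi|$.

The source changes the number of $a$ particles by one, and the interaction converts pairs of $a$ particles into pairs of $f$ particles. The form is thus irreducible within each parity class of the number of $f$ particles. This parity is the exchange of the two copies. The even and odd ground states are therefore

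$$
\Xi=\Omega\otimes\Omega,\qquad \Theta=(\Phi\otimes\Omega-\Omega\otimes\Phi)/\sqrt2,
$$

where $\Phi$ is a first excited state of $H_s$. For a suitable phase of $\Phi$, both are strictly positive on their respective classes. It follows that

$$
\alpha(x)=\langle\Theta|f^\dagger a|\Xi\rangle,\qquad
\beta(x)=\langle\Theta|a^\dagger f|\Xi\rangle,\qquad
\gamma(x)=\langle\Theta|f+f^\dagger|\Xi\rangle
$$

are nonnegative, and that $\int\gamma>0$.

These functions satisfy two identities. First, $\hat N_1-\hat N_2=i\int(f^\dagger a-a^\dagger f)$, and the commutator of the doubled Hamiltonian with this operator is $i\sqrt2\eta\int(f+f^\dagger)$. Taking matrix elements gives

$$
(E_s'-E_s)\int(\alpha-\beta)=\sqrt2\,\eta\int\gamma . \tag{8}
$$

This step is justified by replacing each $\hat N_i$ by $\min(\hat N_i,k)$ and letting $k\to\infty$, since both states have finite mean particle number. Second, $f^\dagger a+a^\dagger f=i(\psi_2^\dagger\psi_1-\psi_1^\dagger\psi_2)$. Inserting the expressions for $\Theta$ and $\Xi$, and using $\langle\Phi|\Omega\rangle=0$, we find

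$$
\gamma=i\langle\Phi|\psi-\psi^\dagger|\Omega\rangle,\qquad \alpha+\beta=\sqrt2\,\phi\,\gamma . \tag{9}
$$

Since $\alpha-\beta\le\alpha+\beta$, Eqs. (8) and (9) give $(E_s'-E_s)\int\phi\gamma\ge\eta\int\gamma$. This proves Eq. (7).

We can now describe the certificate. Fix

$$
c=\frac1{100},\qquad \eta=\min\Big\{\frac c{LM},\ \frac{\varepsilon}{4\sqrt{L\bar N}}\Big\}, \tag{10}
$$

and choose $w+1=s_0>s_1>\dots>s_T=0$ with steps at most $c\Delta/\bar N$. This takes $T=\mathrm{poly}(L/\varepsilon)$ steps. By the variational principle and Eq. (6),

$$
E_{s_{t-1}}-c\Delta\le E_{s_t}\le E_{s_{t-1}} . \tag{11}
$$

At the start $H_{s_0}\ge-\eta^2L$, so $\underline E_0=-\eta^2L$ is a lower bound on $E_{s_0}$.

Suppose that $\underline E_{t-1}\le E_{s_{t-1}}$ is known. Equations (7) and (11) show that $\bar E_t=\underline E_{t-1}+(1-c)\Delta$ is at most $E'_{s_t}$. Therefore $(H_{s_t}-E_{s_t})(H_{s_t}-\bar E_t)\ge0$. For any normalized state $\Psi_t$ with mean energy $\lambda_t<\bar E_t$ and variance $\mathrm{var}_t$, this gives Temple's bound

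$$
\underline E_t:=\lambda_t-\frac{\mathrm{var}_t}{\bar E_t-\lambda_t}\le E_{s_t}. \tag{12}
$$

Finally $E_{s=0}\le E$, because the source has zero expectation value in a ground state of $H$ with definite particle number. Thus $\underline E=\underline E_T$ is a lower bound on $E$, however the states $\Psi_t$ were obtained.

We will construct states for which

$$
\lambda_t-\underline E_t\le c\Delta \tag{13}
$$

at every step. For $t=0$, the vacuum has this property by Eq. (10). For $t=T$, Eqs. (6), (10) and (13) give

$$
\langle\Psi_T|H|\Psi_T\rangle-\underline E_T\le2\eta\sqrt{L\bar N}+c\Delta\le\varepsilon ,
$$

which is the enclosure in the theorem.

To find such states, we use a family in which Eq. (3) holds identically. Fix a particle cutoff $n$, and divide the box into $m$ cells of width $h$, with $hgn^2\le1$. Let $B_k$ be the quadratic B-spline centred on cell $k$, normalized by $\sum_kB_k=1$. At the walls, replace $B_1$ by $B_1-B_0$ and $B_m$ by $B_m-B_{m+1}$.

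Let $d(\mathbf k)$ be a symmetric function of $N$ cell labels, with squared norm $\sum_N\frac{h^N}{N!}\sum_{\mathbf k}|d(\mathbf k)|^2$. In terms of occupation numbers, $d$ is a state of a chain of $m$ sites, each of which we truncate at occupation $n$. Define

$$
(Sd)(X)=J(X)\sum_{\mathbf k}\frac{d(\mathbf k)}{J(\mathbf k)}\prod_jB_{k_j}(x_j) \tag{14}
$$

for $N\le n$, and $Sd=0$ in higher sectors. Here $J(\mathbf k)$ is evaluated at the cell centres. Without the factors of $J$, this is a finite-element MPS of the kind used in Ref. [7].

If $d$ is an MPS of bond dimension $\chi$, then $Sd$ is a cMPS of bond dimension at most $(n+1)^4\chi$. On cell $k$, the ancilla holds the MPS index, the number $\hat n$ of particles emitted so far, and the number of particles still to be emitted from each of the three overlapping splines. We take

$$
Q=-\frac g2\,\hat n^2,\qquad R(x)=\sum_{i=k-1}^{k+1}B_i(x)\,e_i ,
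$$

where $e_i$ moves one particle from spline $i$ to the counter, with unit amplitude. The $e_i$ commute and $R\hat n=(\hat n+1)R$. Hence $\mathcal DR=R'+g(\hat n+\tfrac12)R$ and $[R,\mathcal DR]=gR^2$.

The node matrix requires the expiring spline to be empty, and loads the next spline using the next MPS tensor. It also applies the cutoff and the local factor of $1/J(\mathbf k)$. Both depend only on the total number of particles loaded so far, which the $e_i$ conserve. The continuing splines are continuously differentiable at the node, and the other two vanish there to second order. The remaining conditions in Eq. (3) follow.

We claim that, with $n$, $m$ and $1/\delta$ polynomial in $L/\varepsilon$, there is for every $s$ an MPS $d$ of bond dimension at most $(n+1)D_*$ such that

$$
\|d\|\le C,\qquad \|(H_s-E_s)Sd\|+\|Sd-\Omega_s\|\le c\Delta/4 . \tag{15}
$$

The proof has three steps: a particle cutoff, a spline approximation and a Schmidt truncation.

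For the cutoff, let $u_N$ be the components of $\Omega_s$. By Eq. (6) and averaging, some $n'\in[n/2,n]$ satisfies $(n'+1)(\|u_{n'}\|^2+\|u_{n'+1}\|^2)\le6\bar N/n$. Let $\Omega'$ be the part of $\Omega_s$ with $N\le n'$. Only the source connects different sectors, so

$$
\|\Omega_s-\Omega'\|^2\le2\bar N/n,\qquad \|(H_s-E_s)\Omega'\|^2\le6\eta^2L\bar N/n . \tag{16}
$$

For the spline approximation, define $(Au)(\mathbf k)$ as $J(\mathbf k)$ times the average of $u/J$ over the cube $\mathbf k$. In this step, "poly" means a polynomial in $n$ and $L$. Fix $N\le n'$ and write $u=u_N=JF$. The eigenvalue equation expresses $\xi=Ku$ in terms of $u_N$, $u_{N\pm1}$ and $V$. Together with Eq. (6), it gives $\|\xi\|+\|\nabla\xi\|\le\mathrm{poly}$.

Extend $F$ and $\xi$ oddly, and $J$ evenly, to a torus of side $2L$, and put $\|G\|_J=\|JG\|$. Integration by parts gives

$$
\begin{aligned}
\|\nabla G\|_J^2&\le\|\nabla^2G\|_J\|G\|_J+2\max|b|\;\|\nabla G\|_J\|G\|_J,\\
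\|\nabla\nabla G\|_J^2&\le\|\nabla^2G\|_J^2+2\max|b|\;\|\nabla G\|_J\big(\|\nabla\nabla G\|_J+\|\nabla^2G\|_J\big),
\end{aligned}
$$

where $\nabla\nabla G$ is the Hessian. Since $|b|\le gn^{3/2}$, we obtain

$$
\|\nabla G\|_J+\|\nabla\nabla G\|_J\le\mathrm{poly}\cdot\big(\|\nabla^2G\|_J+\|G\|_J\big). \tag{17}
$$

By Eq. (2), $\nabla^2F=-2b\cdot\nabla F-|b|^2F-\xi/J$. The right-hand side has polynomially bounded norm by Eq. (6), and Eq. (17) then bounds $\|\nabla\nabla F\|_J$ as well.

Each term on that right-hand side is therefore a product of two factors. One is a function $G$ with $\|G\|_J+\|\nabla G\|_J\le\mathrm{poly}$. The other is piecewise constant and polynomially bounded, and jumps on $O(n^2)$ hyperplanes.

Let $\tau$ translate one coordinate by at most $2h$. Then $\|(\tau-1)G\|_J\le\mathrm{poly}\cdot h$. The piecewise constant factor changes only on slabs of width $O(h)$. On these slabs, the one-dimensional Sobolev inequality bounds the squared norm of $JG$ by $\mathrm{poly}\cdot h$. Thus $\|(\tau-1)\nabla^2F\|_J\le\mathrm{poly}\cdot\sqrt h$. Applying Eq. (17) to $(\tau-1)F$ gives

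$$
\|(\tau-1)\,\partial_i^{\,l}F\|_J\le\mathrm{poly}\cdot\sqrt h,\qquad l=0,1,2 . \tag{18}
$$

Now $SAu=J\,P^{\otimes N}F$, where $Pq=\sum_kB_k\,\bar q_k$ and $\bar q_k$ is the average of $q$ over cell $k$. The differentiation rule for B-splines gives $(Pq)^{(l)}=P_l\,q^{(l)}$ for $l=0,1,2$. The kernel of $hP_l$ is a sum of products of translated B-splines, of degree $2-l$ in $x$ and degree $l$ in $y$. Each $P_l$ is therefore doubly stochastic, has kernel bounded by $1/h$, and is supported on $|x-y|\le2h$.

Because $hgn^2\le1$, the weight $J$ changes by a bounded factor when all coordinates move by at most $2h$. By Jensen's inequality, any tensor product of the $P_l$ has norm at most $C$ with respect to $\|\cdot\|_J$. We replace the identity by $P_l$ one coordinate at a time, and use Eq. (18) for each replacement. With Eq. (2), this yields

$$
\|SAu-u\|+\|K(SAu-u)\|\le\mathrm{poly}\cdot\sqrt h . \tag{19}
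$$

The same use of Jensen's inequality, with derivatives written as difference quotients of the coefficients, gives

$$
\|A\|\le C,\qquad\|S\|\le C,\qquad\|KS\|\le\mathrm{poly}\cdot h^{-2}. \tag{20}
$$

The other terms of $H_s-E_s$ are bounded by a polynomial on $N\le n$.

For the Schmidt truncation, cut the box at a node and fix the number of particles on its left. Then $J$, the averaging and the projection onto $N\le n'$ all factorize across the cut. The map $\Omega_s\mapsto A\Omega'$ thus multiplies Schmidt ranks by at most $n+1$. So at every cut, $A\Omega'$ is within $C\delta$ of a vector of rank at most $(n+1)D_*$. A state of $m$ sites with this property is within $C\sqrt m\,\delta$ of an MPS $d$ of the same bond dimension [22].

Combining this with Eqs. (16), (19) and (20), the error in Eq. (15) is at most

$$
C\sqrt{L\bar N/n}+\mathrm{poly}(n,L)\,\big(\sqrt h+h^{-2}\sqrt m\,\delta\big).
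$$

Choosing first $n$, then $h$, and then $\delta$ proves Eq. (15) and fixes the exponent $p$.

It remains to carry out the optimization. Assume that Eq. (13) holds at step $t-1$, and consider the convex quadratic cost

$$
\mathcal C(v)=\|(H_{s_t}-\lambda_{t-1})Sv\|^2+\Delta^2\,\big|\langle\Psi_{t-1}|Sv\rangle-1\big|^2 .
$$

By Eqs. (11) and (13), $\lambda_{t-1}-2c\Delta\le E_{s_t}\le\lambda_{t-1}$. Also $\langle\Psi_{t-1}|H_{s_t}|\Psi_{t-1}\rangle\le\lambda_{t-1}$. The gap (7) then implies $|\langle\Psi_{t-1}|\Omega_{s_t}\rangle|^2\ge1-2c$.

The MPS $d$ of Eq. (15) therefore has $|\langle\Psi_{t-1}|Sd\rangle|\ge0.98$. After rescaling $d$ so that this overlap equals one, we have

$$
\mathcal C(d)\le\mathcal C_*:=6c^2\Delta^2,\qquad\|d\|\le C .
$$

Write $\mathcal C(v)=\|\mathcal Mv-y\|^2$. By Eq. (20), $\|\mathcal M\|^2\le\Lambda$ for a computable $\Lambda=\mathrm{poly}(L/\varepsilon)$. Starting from $v=0$, we alternate the gradient step

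$$
v^+=v-\Lambda^{-1}\mathcal M^\dagger(\mathcal Mv-y)
$$

with a sweep that truncates every cut to its $\chi$ largest Schmidt values. Truncating one cut does not raise the rank at any other. The analysis follows the trimming argument of Ref. [11] and iterative hard thresholding [23].

Expanding the square gives

$$
\|v^+-d\|^2\le\|v-d\|^2-\Lambda^{-1}\big[\tfrac12\mathcal C(v)-2\,\mathcal C(d)\big].
$$

As long as $\mathcal C(v)>8\mathcal C_*$, the gradient step thus reduces the squared distance to $d$ by at least $2\mathcal C_*/\Lambda$.

A truncation at one cut removes from $v$ a vector $z$ whose Schmidt values are at most $\|v\|/\sqrt\chi$. The Schmidt values of $d$ sum to at most $\sqrt{(n+1)D_*}\,\|d\|$. Hence

$$
\|v-z-d\|^2-\|v-d\|^2=2\,\mathrm{Re}\langle d|z\rangle-\|z\|^2\le2\|d\|\,\|v\|\sqrt{(n+1)D_*/\chi}.
$$

By induction $\|v\|\le2\|d\|$ throughout. The whole sweep therefore adds at most $\mathcal C_*/\Lambda$ to the squared distance, provided that

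$$
\chi\ge(n+1)D_*\,\big(4m\|d\|^2\Lambda/\mathcal C_*\big)^2=\mathrm{poly}(L/\varepsilon)\,D_* . \tag{21}
$$

The squared distance starts at $\|d\|^2$ and cannot become negative. So we reach $\mathcal C(v)\le8\mathcal C_*<(7c\Delta)^2$ within $\lceil\Lambda\|d\|^2/\mathcal C_*\rceil$ iterations.

For this $v$ we have $\|Sv\|\ge1-7c$, and $\Psi_t=Sv/\|Sv\|$ satisfies $\|(H_{s_t}-\lambda_{t-1})\Psi_t\|\le8c\Delta$. It follows that

$$
\mathrm{var}_t\le64c^2\Delta^2,\qquad\bar E_t-\lambda_t\ge(1-10c)\Delta .
$$

Equation (12) then gives $\lambda_t-\underline E_t\le64c^2\Delta/(1-10c)<c\Delta$. This is Eq. (13) at step $t$, so errors do not accumulate along the path.

Finally we count the cost. By Eqs. (4) and (14), the maps $S$ and $(H_s-\lambda)S$ act site by site on the MPS tensors, using an ancilla of dimension $\mathrm{poly}(n)$. The Gram operator of each map is therefore a matrix product operator of polynomial bond dimension, obtained by solving the Lindblad equation on each cell. One iteration costs $\mathrm{poly}(L/\varepsilon)\chi^3$.

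We run the procedure with $\chi=1,2,4,\dots$, and abandon a run whenever a step exceeds its iteration limit. Every completed run is correct by Eqs. (12) and (13). A run completes at the latest when Eq. (21) holds, and the costs of the runs form a geometric series. This proves the theorem.

Let us illustrate what the enclosure provides beyond the energy itself. For $V=0$, subtracting $L$ times the Bethe ansatz energy density gives a rigorous interval for the finite-size boundary energy, for which Ref. [4] obtained a variational estimate.

Density profiles can be enclosed as well. Let $\underline E[V]$ and $\overline E[V]$ be the two bounds obtained for a potential $V$. For a continuous piecewise polynomial $q$ and any $\kappa>0$, the variational principle gives, in every ground state,

$$
\frac{\underline E[V+\kappa q]-\overline E[V]}{\kappa}\le\int_0^L q\,\langle\psi^\dagger\psi\rangle\,dx\le\frac{\overline E[V]-\underline E[V-\kappa q]}{\kappa}.
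$$

Equation (12) is also valid for states produced by any other optimizer, such as the quasi-Newton method of Ref. [4], provided that they satisfy Eq. (3).

In summary, imposing the contact condition on the cMPS matrices makes the energy variance finite and computable at cubic cost. Combined with the gap opened by a weak source, this gives a globally convergent algorithm with two-sided error bounds for the inhomogeneous Bose gas, directly in the continuum. A natural extension is time evolution, where Eq. (4) makes the residual $\|(i\partial_t-H)\Psi\|$, and hence a Duhamel error bound, computable.

Two limitations remain. First, we have not proved that $D_*$ grows polynomially with $L/\varepsilon$, although finite-entanglement scaling [24] suggests that it does. Moreover, $D_*$ refers to the weakly sourced ground states at all the chemical potentials along the path, and not only to the target state. The enclosure is unconditional, and the theorem shows that the entanglement of these states is the only possible obstacle to a polynomial running time. Second, the polynomial prefactor is large and has not been optimized. No numerical simulations are reported here, and the practical efficiency of the method remains to be tested.
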